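\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem*{TheoremGeom}{Theorem \ref{thm:geometric}}
\newtheorem*{Brown}{Brown's Criterion}
\theoremstyle{remark}
\newtheorem{remnum}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\Cone}{\mathfrak{C}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\FP}{\mathit{FP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}

\title{Finiteness Properties of Chevalley Groups over\\
Laurent Polynomial Rings via Generic Apartments}
\author{Claude}
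\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Witzel's theorem that $\calG(\F_q[t,t^{-1}])$ is of type
$F_{2n-1}$ but not of type $F_{2n}$ when $\calG$ is an absolutely almost simple
$\F_q$-group of rank $n>0$. Both statements come from two elementary facts: suitable
retractions from infinity do not decrease the metric codistance of a twin building, and
opposition of chambers at infinity is an open and dense condition.
\end{abstract}

A group is of type $F_m$ if it has a classifying space with finite $m$-skeleton. For an
$S$-arithmetic subgroup of an isotropic, absolutely almost simple group over a global
function field, the largest such $m$ is one less than the sum of the local ranks. This is
the Rank Theorem. The upper bound is due to Bux and Wortman \cite{BW07}, and Gandini
\cite{Gan12} found a very short deduction of it from a theorem of Kropholler. The lower
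bound is due to Bux, K\"ohl and Witzel \cite{BKW13}. Before that, Witzel \cite{Wit10,Wit14}
had settled the following case, which combines higher rank with more than one place.

\begin{MainTheorem}
If an $\F_q$-group $\calG$ is connected, noncommutative and absolutely almost simple, and
has rank $n>0$, then $\calG(\F_q[t,t^{-1}])$ is of type $F_{2n-1}$ and is not of type
$F_{2n}$.
\end{MainTheorem}

The purpose of this note is to give a simpler proof. As in \cite{Wit10}, the group enters
only through its action on a twin building, and we prove the geometric form of the result
as well.

\begin{TheoremGeom}
A group that acts strongly transitively and with finite kernel on a thick, locally finite,
irreducible Euclidean twin building $(X_+,X_-)$ of dimension $n$ is of type $F_{2n-1}$ and
is not of type $\FP_{2n}$, hence not of type $F_{2n}$.
\end{TheoremGeom}

The known proofs of the positive statement filter $X=X_+\times X_-$ by a height function.
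In \cite{Wit10} the height is the metric codistance of \cite{BGW09}. It is perturbed by a
zonotope, refined by a secondary Morse function following \cite{BW11}, and its descending
links are analyzed with Schulz's theorems on hemisphere complexes \cite{Sch13}. The proof
in \cite{BKW13} has the same layers, with a height taken from reduction theory.

The closest earlier work is a recent paper of K\"ohl \cite{Koh26}. It proves far more than
the Rank Theorem, and it already dispenses with descending links by lowering a given
filling step by step. For our groups its height is again the metric codistance. As
outlined in \cite[Sections~1.3 and~1.5]{Koh26}, the height is approximated from both
sides by a Busemann function with a quadratic error. At each step the filling is
triangulated at a scale proportional to its height, and the simplices are refilled near
horospheres with controlled Lipschitz constants. In higher rank the negative statement is
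obtained with random rays.

We also lower fillings step by step, but we need none of these tools. The approximation is
replaced by an exact inequality $h\le h\circ\rho$, where $h$ is the height and $\rho$ is a
retraction from infinity (Proposition~\ref{prop:retraction}). It provides, for each point
$x$, a chamber $c_x$ at infinity such that $h$ drops in the direction of every chamber
opposite $c_x$. The refilling is replaced by a single continuous choice of such directions
on the $(2n-1)$-skeleton of $X$ (Proposition~\ref{prop:field}), made once and for all by a
density and compactness argument. Moving along these directions proves both halves of the
theorem. Apart from Brown's criterion and the existence of the twin building, only
textbook facts about buildings are used, together with the usual passage to the simply
connected cover.

Several ideas are borrowed. Mapping a skeleton to the building at infinity and following
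the resulting rays goes back to Young \cite{You14}. Extending such a map over a cell by
joining the chambers already used to one new generic chamber is the construction of
Leuzinger and Young \cite{LY21}, who choose the chambers at random. General position with
respect to opposition underlies Abramenko's results for large $q$ \cite{Abr96}. Our
negative argument uses a sphere in a generic apartment around a high point, as do
\cite{LY21} and \cite{Koh26}.

Section~\ref{sec:buildings} fixes notation and recalls what we need about buildings.
Section~\ref{sec:generic} constructs the directions and does not involve the twinning.
The inequality is proved in Section~\ref{sec:twin}. The two are combined in
Section~\ref{sec:descent}, and the theorems follow in Section~\ref{sec:proof}.

\section{Spherical and Euclidean buildings}
\label{sec:buildings}

We use \cite{AB08} for buildings and \cite{BH99} for CAT(0) spaces. Maximal cells are
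called \emph{chambers} in spherical buildings and \emph{alcoves} in Euclidean buildings.
All cells are closed.

\subsection*{Spherical buildings}

Let $c$ be a chamber of a spherical building. Among the chambers that contain a given
panel, one is closest to $c$ and all others are exactly one step farther away. In
particular, if one chamber on the panel is opposite $c$, then all but one are.

The only connectivity statement we need is the easy part of the Solomon--Tits argument.

\begin{obs}
\label{obs:union}
In a spherical building of dimension $d-1$, a finite non-empty union of apartments that
contain a common chamber $b$ is $(d-2)$-connected.
\end{obs}

\begin{proof}
Remove from each of the apartments the interior of its chamber opposite $b$. What remains
contracts along geodesics to the barycenter of $b$. The union is recovered by attaching
cells of dimension $d-1$.
\end{proof}

\subsection*{Euclidean buildings}

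In this section and the next, $X$ is a product of thick, locally finite, irreducible
Euclidean buildings, has dimension $d\ge2$, and admits a cocompact group of automorphisms.
It carries its complete system of apartments and its CAT(0) metric $\mu$. Let $D$ be twice
the diameter of an alcove. The building at infinity $X^\infty$ is spherical of dimension
$d-1$. The following facts are standard, see \cite[Chapter~11]{AB08} and
\cite[Chapters~II.8 and~II.9]{BH99}.

\begin{enumerate}
\item[(E1)] For $x\in X$, $\eta\in X^\infty$ and $\lambda\ge0$, let $x+\lambda\eta$ be the
point at distance $\lambda$ from $x$ on the ray to $\eta$. It depends continuously on
$(x,\lambda,\eta)$, and $\mu(x+\lambda\eta,y+\lambda\eta)\le\mu(x,y)$.
\item[(E2)] Every geodesic line lies in an apartment. Every point lies in an apartment
that has a prescribed chamber at infinity. Opposite chambers $a,c$ of $X^\infty$ lie at
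infinity of exactly one apartment, which we denote by $[a,c]$.
\item[(E3)] Two apartments with a common chamber $c$ at infinity share a sector that
represents $c$. For $c\subseteq\Sigma^\infty$ there is a retraction
$\rho_{\Sigma,c}\colon X\to\Sigma$ that does not increase distances. On each apartment
with $c$ at infinity it is the type-preserving isometry onto $\Sigma$ that fixes such a
sector.
\item[(E4)] The retraction onto an apartment centered at one of its alcoves preserves
distances from the points of that alcove.
\end{enumerate}

Let $\Ch$ be the set of chambers of $X^\infty$. We identify each chamber $a$ with its
barycenter $\hat a$ and give $\Ch$ the cone topology, which is metrizable. Thus $a_k\to a$
means that $x+\lambda\hat a_k\to x+\lambda\hat a$ for all $\lambda$, for one and hence for
every base point $x$.

For apartments we write $\Sigma_k\to\Sigma$ if each bounded subset of $\Sigma$ lies in
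$\Sigma_k$ for all large $k$. In that case, for large $k$, let
$\iota_k\colon\Sigma\to\Sigma_k$ be the type-preserving isometry that fixes
$\Sigma\cap\Sigma_k$. Then $\iota_k(e)\to e$ for every chamber $e$ of $\Sigma^\infty$.

\begin{lem}
\label{lem:continuity}
Suppose that $a_k\to a$ and $c_k\to c$, where $a$ is opposite $c$. Then $a_k$ is opposite
$c_k$ for large $k$, and $[a_k,c_k]\to[a,c]$.
\end{lem}

\begin{proof}
Let $x$ be a special vertex of $[a,c]$ and let $\lambda>0$. The points
$x+\lambda\hat a_k$ all have the same type as $x+\lambda\hat a$, and the points of a given
type form a discrete set. So $x+\lambda\hat a_k=x+\lambda\hat a$ for large $k$, and
likewise for $c$. The rays from $x$ to $\hat a_k$ and $\hat c_k$ then form a local
geodesic, hence a line. By (E2) the line lies in an apartment. So $a_k$ is opposite $c_k$,
and this apartment is $[a_k,c_k]$.

The set $[a_k,c_k]\cap[a,c]$ is an intersection of half-apartments of $[a,c]$. It contains
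the segment from $x+\lambda\hat a$ to $x+\lambda\hat c$, which has midpoint $x$ and is
parallel to no wall. Therefore it contains a ball of $[a,c]$ around $x$ whose radius is a
fixed multiple of $\lambda$.
\end{proof}

To measure how well two chambers are opposite as seen from $x\in X$, put
\[
\mu_x(a,c)=\mu(x,[a,c]) \quad\text{if $a$ is opposite $c$,}
\qquad \mu_x(a,c)=\infty\quad\text{otherwise.}
\]
Clearly $\mu_y(a,c)\le\mu_x(a,c)+\mu(x,y)$.

\begin{obs}
\label{obs:compact}
Every sequence of pairs $(a_k,c_k)$ for which $\mu_x(a_k,c_k)$ is bounded has a
subsequence that converges to a pair of opposite chambers.
\end{obs}

\begin{proof}
By local finiteness and completeness of the apartment system, a subsequence of the
$[a_k,c_k]$ converges to an apartment $\Sigma$. Along a further subsequence, the pair of
opposite chambers $(\iota_k^{-1}(a_k),\iota_k^{-1}(c_k))$ of $\Sigma^\infty$ is constant.
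This pair is the limit.
\end{proof}

\begin{lem}
\label{lem:branching}
Let $\Sigma$ be an apartment, and let $e\ne e'$ be adjacent chambers of $\Sigma^\infty$.
Let $\alpha$ be the half of $\Sigma^\infty$ that contains $e'$ and is bounded by the wall
between $e$ and $e'$. Then there are apartments $\Sigma_k\to\Sigma$ such that $\iota_k$
fixes $\alpha$ and $\iota_k(e)\neq e$. In particular the chambers $\iota_k(e)$ contain the
panel $e\cap e'$.
\end{lem}

\begin{proof}
Exhaust $\Sigma$ by half-apartments $\alpha_1\subseteq\alpha_2\subseteq\cdots$ with
$\alpha_k^\infty=\alpha$. By thickness there is an alcove outside $\Sigma$ with a panel in
the boundary wall of $\alpha_k$. It lies in a common apartment $\Sigma_k$ with $\alpha_k$
\cite[Exercise~5.83]{AB08}, and $\Sigma_k\cap\Sigma=\alpha_k$ by convexity. As $\alpha_k$
contains no sector representing $e$, (E3) shows that $e$ is not a chamber of
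$\Sigma_k^\infty$.
\end{proof}

\section{Generic apartments}
\label{sec:generic}

For opposite chambers $a,c\in\Ch$ let $O(a,c)$ be the set of chambers $b$ opposite $a$
such that \emph{every} chamber of $[a,b]^\infty$ is opposite $c$.

\begin{lem}
\label{lem:dense}
The set $O(a,c)$ is open and dense in $\Ch$.
\end{lem}

\begin{proof}
Openness follows from two applications of Lemma~\ref{lem:continuity}. Let
$U\subseteq\Ch$ be open and non-empty.

First we find a chamber in $U$ that is opposite $a$. Take $b\in U$ at maximal gallery
distance from $a$. If $b$ is not opposite $a$, then it is the chamber closest to $a$ on
one of its panels. By Lemma~\ref{lem:branching}, $b$ is a limit of other chambers on that
panel. These are farther from $a$ and eventually lie in $U$, a contradiction.

Now choose $b\in U$ opposite $a$ so that $\Sigma=[a,b]$ has as many chambers at infinity
opposite $c$ as possible. Suppose that some chamber $e$ of $\Sigma^\infty$ is not opposite
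$c$, and take it as close to $a$ as possible. Then $e\ne a$. The chamber $e'$ that
precedes $e$ on a minimal gallery from $a$ is opposite $c$, so $e$ is the only chamber on
the panel $e\cap e'$ that is not opposite $c$. Apply Lemma~\ref{lem:branching} to $e$ and
$e'$. Since $a$ lies in the half $\alpha$, we have $\Sigma_k=[a,\iota_k(b)]$. For large
$k$ the chamber $\iota_k(b)$ lies in $U$, and by Lemma~\ref{lem:continuity} the map
$\iota_k$ takes chambers opposite $c$ to chambers opposite $c$. But $\iota_k(e)$ is
opposite $c$ as well. This contradicts the choice of $b$. Hence $b\in O(a,c)$.
\end{proof}

Compactness turns this into a uniform statement.

\begin{prop}
\label{prop:uniform}
For all $m$ and $R$ there is an $R'$ with the following property. Let $x\in X$, and let
$(a_1,c_1),\dots,(a_m,c_m)$ be pairs of chambers with $\mu_x(a_i,c_i)\le R$. Then there is
a chamber $b$ such that, for each $i$,
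\begin{equation}
\label{eq:uniform}
\mu_x(a_i,b)\le R'\qquad\text{and}\qquad
\mu_x(e,c_i)\le R'\quad\text{for all chambers $e$ of $[a_i,b]^\infty$.}
\end{equation}
\end{prop}

\begin{proof}
By cocompactness it suffices to treat one fixed point $x$. Suppose that for every $k$
there is a family $(a_i^k,c_i^k)_{i\le m}$ for which $R'=k$ fails. By
Observation~\ref{obs:compact} we may assume that these families converge to a family of
opposite pairs $(a_i,c_i)_{i\le m}$. By Lemma~\ref{lem:dense} there is a chamber
$b\in\bigcap_iO(a_i,c_i)$, and it satisfies \eqref{eq:uniform} for some finite $R'$.

By Lemma~\ref{lem:continuity} we have $[a_i^k,b]\to[a_i,b]$, and then also
$[\iota_k(e),c_i^k]\to[e,c_i]$ for each chamber $e$ of $[a_i,b]^\infty$. So the same $b$
and $R'$ work for the $k$-th family once $k$ is large, a contradiction.
\end{proof}

\begin{prop}
\label{prop:field}
Let a chamber $c_v\in\Ch$ be given for every vertex $v$ of $X$. Then there are a constant
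$R$ and a continuous map $f\colon X^{(d-1)}\to X^\infty$ with the following property. If
$y$ is a point and $v$ is a vertex of the same cell of $X^{(d-1)}$, then $f(y)$ lies in a
chamber $a$ with $\mu_v(a,c_v)\le R$.
\end{prop}

\begin{proof}
For a cell $\sigma$ let $N(\sigma)$ be the set of vertices of the cells that contain
$\sigma$. These sets have bounded size, and their elements are within distance $D$ of
every point of $\sigma$. If $\tau$ is a face of $\sigma$, then
$N(\sigma)\subseteq N(\tau)$.

We define $f$ on the $k$-skeleton by induction on $k\le d-1$. Along with it we find
constants $m_k$ and $R_k$ and, for each $k$-cell $\sigma$, a set $\calA_\sigma$ of at most
$m_k$ chambers that cover $f(\sigma)$ and satisfy
\begin{equation}
\label{eq:induction}
\mu_v(a,c_v)\le R_k\qquad\text{for all $a\in\calA_\sigma$ and $v\in N(\sigma)$.}
\end{equation}
The proposition then holds with $R=\max_kR_k$.

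Let $x$ be a vertex. For each $v\in N(x)$ use (E2) to choose $a_v$ with
$\mu_x(a_v,c_v)=0$. Proposition~\ref{prop:uniform}, applied to these pairs, gives a
chamber $b$. Since $b$ is itself a chamber of $[a_v,b]^\infty$, it satisfies
$\mu_x(b,c_v)\le R'$ for all $v\in N(x)$. Put $f(x)=\hat b$, $\calA_x=\{b\}$ and
$R_0=R'+D$.

Let $\sigma$ be a $k$-cell with $1\le k\le d-1$, and pick $x\in\sigma$. Let $\calA$ be the
union of the sets $\calA_\tau$ over the facets $\tau$ of $\sigma$. The pairs $(a,c_v)$
with $a\in\calA$ and $v\in N(\sigma)$ satisfy $\mu_x(a,c_v)\le R_{k-1}+D$, and their
number is bounded independently of $\sigma$. Proposition~\ref{prop:uniform}, applied to
these pairs, gives a chamber $b$ and a constant $R'$ that does not depend on $\sigma$. Let
$\calA_\sigma$ be the set of chambers of
\[
U_\sigma=\bigcup_{a\in\calA}\,[a,b]^\infty .
\]
Its size is bounded independently of $\sigma$, and \eqref{eq:induction} holds with
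$R_k=R'+D$. The complex $U_\sigma$ contains $f(\partial\sigma)$ and is $(d-2)$-connected
by Observation~\ref{obs:union}. As $\partial\sigma$ is a sphere of dimension at most
$d-2$, we can extend $f$ to a map $\sigma\to U_\sigma$.
\end{proof}

\section{Euclidean twin buildings}
\label{sec:twin}

From now on $(X_+,X_-)$ is a twin building as in Theorem~\ref{thm:geometric}, and $G$ is
the group acting on it. We put $X=X_+\times X_-$ and $d=2n$. The group $G\times G$ is
transitive on the alcoves of $X$, so the preceding sections apply to $X$.

\subsection*{The metric codistance}

Let $\E$ be the Euclidean Coxeter complex on which both halves are modeled, and let
$\delta$ be its Weyl distance. We make $\E$ a vector space with origin at a special
vertex. The closed fundamental cones of the stabilizer of the origin are the \emph{Weyl
cones}. A \emph{chart} of $X_\pm$ is a type-preserving isometry from $\E$ onto an
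apartment. We use two properties of the Weyl codistance $\delta^*$, see
\cite[Section~5.8]{AB08}.

\begin{enumerate}
\item[(T1)] Let $C$ be an alcove of one half, let $E\ne E'$ be $s$-adjacent alcoves of the
other half, and let $w=\delta^*(C,E)=\delta^*(E,C)^{-1}$. Then
$\delta^*(C,E')\in\{w,ws\}$. If $\ell(ws)<\ell(w)$, then $\delta^*(C,E')=ws$.
\item[(T2)] Any two alcoves of $X_+$ and $X_-$ lie in a twin apartment. A twin apartment
is the image of a \emph{twin chart}, that is, of a pair of charts $(\psi_+,\psi_-)$ with
$\delta^*(\psi_+A,\psi_-B)=\delta(A,B)$ for all alcoves $A,B$ of $\E$.
\end{enumerate}

Let $x=(x_+,x_-)\in X$. Choose alcoves $C_\pm$ containing $x_\pm$, and alcoves $A,B$ of
$\E$ with $\delta(A,B)=\delta^*(C_+,C_-)$. Let $p_+\in A$ and $p_-\in B$ be the points of
the same types as $x_+$ and $x_-$. The \emph{height} of $x$ is its metric codistance
\cite{BGW09},
\[
h(x)=\abs{p_+-p_-}.
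\]
The pair $(A,B)$ is unique up to the affine Weyl group. If $C_+$ is moved across a panel
that contains $x_+$, then by (T1) we may keep $B$ and either keep $A$ or move it across a
panel that contains $p_+$. The same holds for $C_-$. So $h$ is well defined. It is
$G$-invariant, and it is $\sqrt2$-Lipschitz on each cell and hence on $X$. In a twin chart
it is given by $h(\psi_+p_+,\psi_-p_-)=\abs{p_+-p_-}$.

\subsection*{Retractions from infinity}

\begin{prop}
\label{prop:retraction}
Let $(\psi_+,\psi_-)$ be a twin chart and let $\Cone$ be a Weyl cone. Let
$\Sigma=\psi_+(\E)\times\psi_-(\E)$, and let $c$ be the chamber at infinity of the sector
$\psi_+(\Cone)\times\psi_-(-\Cone)$. Then
\[
h(x)\le h(\rho_{\Sigma,c}(x))\qquad\text{for all }x\in X.
\]
\end{prop}

\begin{proof}
By (E2) and (E3) we can write $x=(\phi_+p_+,\phi_-p_-)$, where $\phi_\pm$ is a chart that
agrees with $\psi_\pm$ on a translate of $\pm\Cone$. Then
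$\rho_{\Sigma,c}(x)=(\psi_+p_+,\psi_-p_-)$, so the claim is $h(x)\le\abs{p_+-p_-}$.

Let $A$ be an alcove containing $p_+$. Choose interior points $z$ of $A$ and $u$ of
$\Cone$, and alcoves $A'\ni z+\lambda u$ and $B_0\ni z-\lambda u$. For large $\lambda$ we
have $\phi_+A'=\psi_+A'$ and $\phi_-B_0=\psi_-B_0$, so
$\delta^*(\phi_+A',\phi_-B_0)=\delta(A',B_0)$. By convexity no wall separates $A$ from
both $A'$ and $B_0$. Hence $A$ lies on a minimal gallery from $A'$ to $B_0$. Along this
gallery the distance to $B_0$ drops at every step, and (T1) gives inductively
\begin{equation}
\label{eq:start}
\delta^*(\phi_+A,\phi_-B_0)=\delta(A,B_0).
\end{equation}

Now let $B_0,\dots,B_k$ be a minimal gallery in $\E$ with $p_-\in B_k$. Define alcoves
$A_j$ by
\[
\delta(A_j,B_j)=\delta^*(\phi_+A,\phi_-B_j),
\]
and let $p_j\in A_j$ be the point of the same type as $p_+$. Then $p_0=p_+$ by
\eqref{eq:start}, and $h(x)=\abs{p_k-p_-}$ by the definition of $h$. It remains to show
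that $\abs{p_j-p_-}\le\abs{p_{j-1}-p_-}$ for $1\le j\le k$.

Let $H$ be the wall between the $s$-adjacent alcoves $B_{j-1}$ and $B_j$, and let
$w=\delta(A_{j-1},B_{j-1})$. By (T1) there are two cases. If $\delta(A_j,B_j)=ws$, then
$A_j=A_{j-1}$ and $p_j=p_{j-1}$. Otherwise $\delta(A_j,B_j)=w$ and $\ell(ws)>\ell(w)$.
Then $A_{j-1}$ lies on the same side of $H$ as $B_{j-1}$, and $A_j$ is its mirror image in
$H$. So $p_j$ is the mirror image of $p_{j-1}$ and lies in the closed half-space that
contains $B_j$. This half-space contains $p_-$ because the gallery is minimal. The
inequality follows.
\end{proof}

\section{Height and descent}
\label{sec:descent}

Since the Weyl group is irreducible, any two non-zero vectors of a Weyl cone make an acute
angle. So there is an $\eps\in(0,1/2]$ such that
\begin{equation}
\label{eq:acute}
\langle z,u\rangle\ge2\eps\abs z\abs u\qquad\text{whenever $z$ and $u$ lie in a common Weyl cone.}
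\end{equation}
For every $x\in X$ choose a twin chart with $x=(\psi_+p_+,\psi_-p_-)$ and a Weyl cone
$\Cone$ that contains $p_+-p_-$. Let $c_x$ be the resulting chamber $c$ of
Proposition~\ref{prop:retraction}. These choices need not be compatible in any way.

\begin{lem}
\label{lem:drop}
Let $x,y\in X$ with $\mu(x,y)\le R$, and let $\eta$ be a point of a chamber $a$ with
$\mu_x(a,c_x)\le R$. Then
\[
h(y+\lambda\eta)\le h(x)-\eps\lambda+5R\qquad\text{for }0\le\lambda\le\eps h(x).
\]
\end{lem}

\begin{proof}
Use the chosen twin chart to identify its image $\Sigma$ with $\E\times\E$, and put
$\rho=\rho_{\Sigma,c_x}$. Pick $x'\in[a,c_x]$ with $\mu(x,x')\le R$. The retraction maps
$[a,c_x]$ isometrically onto $\Sigma$. It takes $a$ to the chamber opposite $c_x$, which
is represented by $(-\Cone)\times\Cone$. Hence
\[
\rho(x'+\lambda\eta)=\rho(x')+\lambda(-u_+,u_-)
\quad\text{with }u_\pm\in\Cone\text{ and }\abs{u_+}^2+\abs{u_-}^2=1 .
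\]
By (E1) and (E3), the point $\rho(y+\lambda\eta)$ is within $2R$ of
$\rho(x'+\lambda\eta)$, and $\rho(x')$ is within $R$ of $x$. So $\rho(y+\lambda\eta)$ is
within $3R$ of $(p_+-\lambda u_+,\,p_-+\lambda u_-)$. With $z=p_+-p_-$ and $u=u_++u_-$,
Proposition~\ref{prop:retraction} gives
\[
h(y+\lambda\eta)\le h(\rho(y+\lambda\eta))\le\abs{z-\lambda u}+3\sqrt2\,R .
\]
Both $z$ and $u$ lie in $\Cone$, and we have $\abs z=h(x)$ and $1\le\abs u^2\le2$. By
\eqref{eq:acute}, for $0\le\lambda\le\eps\abs z$,
\[
\abs{z-\lambda u}^2\le\abs z^2-4\eps\lambda\abs z+2\lambda^2
\le\abs z^2-2\eps\lambda\abs z\le(\abs z-\eps\lambda)^2 .\qedhere
\]
\end{proof}

Let $X_r$ be the subcomplex of $X$ consisting of the cells on which $h\le r$. The height
varies by at most $D$ on a cell, so $X_r$ contains every point of height at most $r-D$.

\begin{prop}
\label{prop:descent}
There is a constant $K$ with the following property. Let $T\ge r\ge D$, and let $(P,Q)$ be
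a CW pair with $\dim P\le d-1$. Then every cellular map $g\colon(P,Q)\to(X_T,X_r)$ is
homotopic, relative to $Q$ and inside $X_{T+K}$, to a map into $X_{r+K}$.
\end{prop}

\begin{proof}
Let $f$ and $R\ge D$ be given by Proposition~\ref{prop:field} for the chambers $c_v$
chosen above, and put $K=(7R+1)/\eps^2$. If $T\le r+K$ there is nothing to do, so assume
$T>r+K$. For $y\in X^{(d-1)}$ and $\theta\in[0,1]$ define
\[
\lambda(y)=\eps\max\{h(y)-r,\,0\}\qquad\text{and}\qquad
\Phi_\theta(y)=y+\theta\lambda(y)f(y).
\]
By (E1) this is a homotopy. It starts at the inclusion and fixes the points of $X_r$.

Let $v$ be a vertex of the smallest cell containing $y$. Then $\abs{h(v)-h(y)}\le D$, so
$\lambda(y)\le\eps h(v)$, and Lemma~\ref{lem:drop} with $x=v$ gives
\[
h(\Phi_\theta(y))\le h(y)-\eps\theta\lambda(y)+6R .
\]
Suppose that $y\in X_T$. Then $\Phi_\theta(y)\in X_{T+7R}\subseteq X_{T+K}$. Moreover
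$h(y)-\eps\lambda(y)$ is an increasing function of $h(y)$, so
\[
h(\Phi_1(y))\le T-\eps^2(T-r)+6R\le T-1-D .
\]
Thus $g$ is homotopic, relative to $Q$ and inside $X_{T+K}$, to the map $\Phi_1\circ g$
into $X_{T-1}$. Make this map cellular by a homotopy inside $X_{T-1}$ relative to $Q$, and
repeat with $T-1$ in place of $T$. After finitely many steps the image lies in $X_{r+K}$.
\end{proof}

\section{Proof of the Main Theorem}
\label{sec:proof}

We use Theorems~2.2 and~3.2 of \cite{Bro87} in the following form.

\begin{Brown}
Let a group act on a contractible CW complex with finite cell stabilizers. Let $(X_r)_r$
be an increasing exhaustion by invariant subcomplexes, each with finitely many orbits of
cells. The group is of type $\FP_m$ if and only if for every $r$ there is an $r'\ge r$
such that $\tilde H_k(X_r)\to\tilde H_k(X_{r'})$ is zero for all $k<m$. If the group is
finitely generated and the same condition holds for $\pi_1$, then the group is finitely
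presented.
\end{Brown}

Recall that $F_1$ is equivalent to $\FP_1$, and that for $m\ge2$ a group is of type $F_m$
if and only if it is finitely presented and of type $\FP_m$.

\begin{thm}
\label{thm:geometric}
A group that acts strongly transitively and with finite kernel on a thick, locally finite,
irreducible Euclidean twin building $(X_+,X_-)$ of dimension $n$ is of type $F_{2n-1}$ and
is not of type $\FP_{2n}$, hence not of type $F_{2n}$.
\end{thm}

\begin{proof}
We keep the notation $G$, $X$ and $d=2n$, and first check that Brown's criterion applies.
The space $X$ is contractible. By (T2) and strong transitivity, $G$ is transitive on the
pairs of alcoves with a given Weyl codistance. Only finitely many Weyl codistances occur
among the alcoves of $X$ that meet $X_r$, so $X_r$ has finitely many orbits of cells. An
automorphism of a thick twin building is trivial if it fixes two opposite alcoves and all
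neighbors of one of them \cite[Theorem~5.205]{AB08}. Since $X$ is locally finite and the
kernel is finite, it follows that all cell stabilizers are finite.

\emph{The group is of type $F_{d-1}$.} Let $r\ge D$, and let $Q$ be a non-empty finite
subcomplex of $X_r$ of dimension at most $d-2$. The inclusion of $Q$ extends to a cellular
map from the cone $P$ over $Q$ to $X$, and the image lies in some $X_T$. By
Proposition~\ref{prop:descent}, $Q$ is null-homotopic in $X_{r+K}$. So the inclusion
$X_r\to X_{r+K}$ is trivial on $\tilde H_k$ for $k\le d-2$, and on $\pi_1$ if $d\ge3$.
Brown's criterion gives the claim.

\emph{The group is not of type $\FP_d$.} Suppose it is. Then there is an $r'$ such that
$\tilde H_{d-1}(X_{D+K})\to\tilde H_{d-1}(X_{r'})$ is zero. Let $R'$ be the constant of
Proposition~\ref{prop:uniform} for $m=1$ and $R=0$. Let $x$ be a point of large height,
and choose $a$ with $\mu_x(a,c_x)=0$. That proposition gives an apartment $\Sigma=[a,b]$
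and a point $y\in\Sigma$ such that $\mu(x,y)\le R'$ and $\mu_x(e,c_x)\le R'$ for every
chamber $e$ of $\Sigma^\infty$. By Lemma~\ref{lem:drop}, the sphere $S$ of radius
$\eps h(x)$ around $y$ in $\Sigma$ lies in $X_T$, where
\[
T=(1-\eps^2)h(x)+5R'+D .
\]
On the other hand $h(y)\ge h(x)-2R'$. So we can take $h(x)$ large enough that
\[
r'\le T+K<h(y).
\]
By cellular approximation and Proposition~\ref{prop:descent} with $Q=\emptyset$ and $r=D$,
the $(d-1)$-sphere $S$ can be homotoped inside $X_{T+K}$ into $X_{D+K}$. Hence it is
null-homologous in $X_{T+K}\subseteq X\setminus\{y\}$. But by (E4) the space
$X\setminus\{y\}$ retracts onto $\Sigma\setminus\{y\}$, where $S$ generates
$\tilde H_{d-1}\cong\mathbb Z$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The simply connected covering of $\calG$ induces a homomorphism on
$\F_q[t,t^{-1}]$-points that has finite kernel and an image of finite index
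\cite[Satz~1]{Beh68}. So we may assume that $\calG$ is simply connected. Then
$G=\calG(\F_q[t,t^{-1}])$ acts strongly transitively on a thick twin building whose halves
are the Bruhat--Tits buildings of $\calG$ over $\F_q((t))$ and $\F_q((t^{-1}))$, see
\cite[Section~10, in particular Proposition~10.4]{BGW09}. These are locally finite and
irreducible of dimension $n$. The kernel of the action is finite, because $G$ is discrete
in $\calG(\F_q((t)))\times\calG(\F_q((t^{-1})))$, which acts properly on $X$. Thus
Theorem~\ref{thm:geometric} applies.
\end{proof}

\section{Concluding remarks}

\begin{remnum}
The size of $q$ plays no role because general position is arranged at infinity, where
Lemma~\ref{lem:branching} provides infinitely many chambers on every panel. The price is
the additive error $5R$ in Lemma~\ref{lem:drop}, which is harmless at large height. The
bound $2n-1$ enters in one place: the complexes $U_\sigma$ in the proof of
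Proposition~\ref{prop:field} are $(2n-2)$-connected and no more.
\end{remnum}

\begin{remnum}
For $\mathrm{SL}_{n+1}$, the vertices of $X$ describe vector bundles on the projective
line, and the height measures how unbalanced the splitting type is. In this case
Proposition~\ref{prop:retraction} reflects the classical fact that a filtered bundle is at
least as balanced as its associated graded bundle.
\end{remnum}

\begin{remnum}
The version of the theorem for twin Tits systems and RGD systems in \cite{Wit10} is deduced
there directly from the geometric version, so it is covered as well. The longer proofs do
yield information that ours does not. Morse theory produces a single $(2n-2)$-connected
cocompact subcomplex \cite{Wit10,BKW13}, whereas we fill spheres of $X_r$ only in
$X_{r+K}$. The method of \cite{Koh26} bounds the size of the fillings. Both \cite{BKW13}
and \cite{Koh26} treat arbitrary sets of places.
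\end{remnum}

\begin{thebibliography}{BKW13}

\bibitem[AB08]{AB08}
P.~Abramenko and K.~S. Brown, \emph{Buildings: Theory and Applications}, Graduate Texts in
Mathematics 248, Springer, 2008.

\bibitem[Abr96]{Abr96}
P.~Abramenko, \emph{Twin Buildings and Applications to $S$-Arithmetic Groups}, Lecture
Notes in Mathematics 1641, Springer, 1996.

\bibitem[Beh68]{Beh68}
H.~Behr, \emph{Zur starken Approximation in algebraischen Gruppen \"uber globalen
K\"orpern}, J. Reine Angew. Math. \textbf{229} (1968), 107--116.

\bibitem[BGW09]{BGW09}
K.-U. Bux, R.~Gramlich (K\"ohl), and S.~Witzel, \emph{Finiteness properties of Chevalley
groups over a polynomial ring over a finite field}, arXiv:0908.4531.

\bibitem[BH99]{BH99}
M.~R. Bridson and A.~Haefliger, \emph{Metric Spaces of Non-Positive Curvature},
Grundlehren der mathematischen Wissenschaften 319, Springer, 1999.

\bibitem[BKW13]{BKW13}
K.-U. Bux, R.~K\"ohl, and S.~Witzel, \emph{Higher finiteness properties of reductive
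arithmetic groups in positive characteristic: the Rank Theorem}, Ann. of Math. (2)
\textbf{177} (2013), 311--366.

\bibitem[Bro87]{Bro87}
K.~S. Brown, \emph{Finiteness properties of groups}, J. Pure Appl. Algebra \textbf{44}
(1987), 45--75.

\bibitem[BW07]{BW07}
K.-U. Bux and K.~Wortman, \emph{Finiteness properties of arithmetic groups over function
fields}, Invent. Math. \textbf{167} (2007), 355--378.

\bibitem[BW11]{BW11}
K.-U. Bux and K.~Wortman, \emph{Connectivity properties of horospheres in Euclidean
buildings and applications to finiteness properties of discrete groups}, Invent. Math.
\textbf{185} (2011), 395--419.

\bibitem[Gan12]{Gan12}
G.~Gandini, \emph{Bounding the homological finiteness length}, Bull. Lond. Math. Soc.
\textbf{44} (2012), 1209--1214.

\bibitem[K\"oh26]{Koh26}
R.~K\"ohl, \emph{Filling functions of $S$-arithmetic groups over global fields: the
Bux--Wortman conjecture}, working paper, December 2026, arXiv:2612.48275.

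\bibitem[LY21]{LY21}
E.~Leuzinger and R.~Young, \emph{Filling functions of arithmetic groups}, Ann. of Math.
(2) \textbf{193} (2021), 733--792.

\bibitem[Sch13]{Sch13}
B.~Schulz, \emph{Spherical subcomplexes of spherical buildings}, Geom. Topol. \textbf{17}
(2013), 531--562.

\bibitem[Wit10]{Wit10}
S.~Witzel, \emph{Finiteness properties of Chevalley groups over the Laurent polynomial
ring over a finite field}, arXiv:1007.5216.

\bibitem[Wit14]{Wit14}
S.~Witzel, \emph{Finiteness Properties of Arithmetic Groups Acting on Twin Buildings},
Lecture Notes in Mathematics 2109, Springer, 2014.

\bibitem[You14]{You14}
R.~Young, \emph{Lipschitz connectivity and filling invariants in solvable groups and
buildings}, Geom. Topol. \textbf{18} (2014), 2375--2417.

\end{thebibliography}

\end{document}
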